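\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}

\title{Counting the Label Sums of Matroid Bases by Pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schrijver and Seymour conjectured in 1990 that Kneser's addition theorem extends to the label sums of the bases of a group-labeled matroid.
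We prove the conjecture, with no assumption on the matroid, for every abelian group that has no subgroup $\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}$, and for every abelian group of order $p_1p_2p_3$.
Here $p_1,p_2,p_3$ are primes, not necessarily distinct.
This covers all groups $\Z^d\times\Z_{p^a}\times\Z_{q^b}$ with $p,q$ prime, including $\Z_{2^a}\times\Z_{2^b}$ and $\Z_{2^a3^b}$.
It extends the theorem of DeVos, Goddyn, and Mohar for $\Z_{p^a}$ and $\Z_{pq}$.
The main tool is an inequality, valid in every abelian group, that limits what is lost when one element is pinned into the basis.
We do not settle the conjecture for the remaining groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $\Gamma$ be an abelian group.
A \textit{labeled matroid} $M$ is a matroid on a finite set $E$, with rank function $\rho$ and closure $\cl$, together with a map $\psi:E\to\Gamma$.
We write $\psi(B):=\sum_{e\in B}\psi(e)$ and
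\begin{align*}
\Sigma(M):=\{\psi(B)\mid B\text{ is a basis of }M\}.
\end{align*}
The \textit{stabilizer} of a finite nonempty set $A\subseteq\Gamma$ is the finite subgroup $\{g\in\Gamma\mid A+g=A\}$.
For a finite subgroup $K$, let $A/K$ be the set of $K$-cosets meeting $A$, and put
\begin{align*}
N_K(M):=\sum_{Q\in\Gamma/K}\rho(\psi^{-1}(Q))-\rho(E)+1,\qquad N(M):=N_{\{0\}}(M).
\end{align*}
The following conjecture of Schrijver and Seymour \cite{schrijver1990} is stated here in the form given in \cite{devos2009}.

\begin{conjecture}
\label{conj:ss}
If $H$ is the stabilizer of $\Sigma(M)$, then $|\Sigma(M)|\ge |H|\cdot N_H(M)$.
\end{conjecture}

Schrijver and Seymour proved it for groups of prime order.
DeVos, Goddyn, and Mohar \cite{devos2009} proved it for uniform matroids with parallel elements added, and for all matroids when $\Gamma$ is $\Z_{p^a}$ or $\Z_{pq}$ with $p,q$ prime.
To our knowledge, the literature has not gone beyond cyclic groups of prime-power order and groups of order $pq$ among finite groups; see the accounts in \cite{garamvolgyi2024,liu2023}.
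Liu and Xu \cite{liu2023} showed that the conjecture implies a proximity bound for bases with a prescribed label.
That bound, and the stronger proximity conjecture of H\"{o}rsch, Imolay, Mizutani, Oki, and Schwarcz \cite{horsch2024}, were recently proved by Liu, Oki, and Xu \cite{liu2026}.
In this paper, we return to Conjecture \ref{conj:ss} itself and prove it for two larger classes of groups.

We need some further notation.
For a finite nonempty set $A\subseteq\Gamma$, let $M\oplus A$ be the direct sum of $M$ and a rank-one uniform matroid having one element with each label in $A$.
Then
\begin{align}
\label{eq:sum}
\Sigma(M\oplus A)=\Sigma(M)+A,\qquad N_K(M\oplus A)=N_K(M)+|A/K|-1.
\end{align}
For an element $b$ that is not a loop, define
\begin{align*}
G_M(b):=\{g\in\Gamma\mid b\in\cl(\psi^{-1}(g))\},\qquad M_b:=(M/b)\oplus G_M(b).
\end{align*}
We say that $M_b$ is obtained by \textit{pinning} $b$.
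Pinning preserves $N$ and creates no new label sums (Lemma \ref{lem:pin}).
The two examples below show why this suggests an induction, and why the induction is not immediate.

\begin{example}[Sumsets]
\label{ex:sumset}
Suppose that $M$ is a direct sum of rank-one matroids with label sets $A_1,\ldots,A_r$.
Then $\Sigma(M)=A_1+\cdots+A_r$ and $N_H(M)=\sum_i|A_i/H|-r+1$, so Conjecture \ref{conj:ss} is Kneser's theorem \cite{kneser1953}.
Pinning all the elements of a basis turns any labeled matroid into one of this kind.
\end{example}

\begin{example}[Binary projective geometry]
\label{ex:pg}
Let $\Gamma=\Z_2^n$ with $n\ge3$, and let $M$ be the binary matroid on $\Gamma\setminus\{0\}$ in which each vector is its own label.
Then $\Sigma(M)=\Gamma\setminus\{0\}$ has trivial stabilizer.
However, for every $b$, the set $\Sigma(M_b)=\Gamma\setminus\{0,b\}$ has stabilizer $K=\{0,b\}$.
Moreover, $N_K(M)=2^n-n$ drops to $N_K(M_b)=2^{n-1}-n+1$, because every $K$-coset spans $b$.
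Thus one pin can create a period and destroy about half of the count associated with that period.
\end{example}

Our main step shows that this loss is harmless whenever the new period is cyclic of prime-power order.
We call a nontrivial group of this kind \textit{primary cyclic}.
Its subgroups form a chain, and exactly one of them has prime order.

Section \ref{sec:result} states the results, Section \ref{sec:proof} proves them, and Section \ref{sec:app} derives consequences for prescribed label sums and for spanning trees.

\section{Main Results}
\label{sec:result}
We call an abelian group $\Gamma$ \textit{admissible} if one of the following holds, where $p_1,p_2,p_3$ denote primes that need not be distinct:
\begin{itemize}
\item[(a)] $\Gamma$ has no subgroup isomorphic to $\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}$;
\item[(b)] $\Gamma$ has order $p_1p_2p_3$.
\end{itemize}
A finitely generated group satisfies (a) exactly when its torsion subgroup is a direct product of at most two primary cyclic groups.

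\begin{theorem}
\label{thm:main}
Conjecture \ref{conj:ss} holds for every matroid labeled by an admissible group.
\end{theorem}

For the induction, we replace $\Sigma(M)$ by an arbitrary finite set $D$ containing it.

\begin{theorem}
\label{thm:container}
Let $\Gamma$ be admissible, and let $D\subseteq\Gamma$ be a finite set with $\Sigma(M)\subseteq D$.
If $\Sigma(M)+H\not\subseteq D$ for every nontrivial subgroup $H$, then $|D|\ge N(M)$.
\end{theorem}

For a finite subgroup $K$, let $D_K$ be the union of the $K$-cosets contained in $D$, and define the \textit{excess}
\begin{align*}
\eps_K(M):=\frac{|D_K|}{|K|}-N_K(M),\qquad \eps_0(M):=|D|-N(M).
\end{align*}
The set $D$ will always be clear from the context.
The core of the paper is the following inequality, which places no restriction on $\Gamma$.

\begin{theorem}
\label{thm:pinning}
Let $\Gamma$ be any abelian group, and let $K$ be a primary cyclic subgroup whose subgroup of prime order is $P$.
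Let $D\subseteq\Gamma$ be a finite set with $\Sigma(M)\subseteq D$ and $\Sigma(M)+P\not\subseteq D$.
Then
\begin{align*}
\eps_K(M_b)\le\eps_0(M)
\end{align*}
for every element $b$ that is not a loop.
\end{theorem}

The inequality is tight.
In Example \ref{ex:pg}, add an element with label $0$ parallel to $b$, and take $D=\Gamma\setminus\{0\}$ and $K=\{0,b\}$.
Both sides then equal $n-2$.

Our strategy has a parallel in the work of Mizutani \cite{mizutani2026} on submodular minimization outside a hierarchical lattice.
There, one fixes a set lying outside a chain of families and pins its elements one at a time, so that each pin rules out one layer of the chain.
Here the subgroups $P=K_1<\cdots<K_k=K$ give the chain of families
\begin{align*}
\{B\mid \psi(B)+K_k\subseteq D\}\subseteq\cdots\subseteq\{B\mid\psi(B)+K_1\subseteq D\}.
\end{align*}
We fix a basis outside all of them and pin its elements one at a time, following the smallest subgroup at which the inequality fails.
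Unlike in \cite{mizutani2026}, a pin need not change the layer, so we also make progress by simplifying the matroid.
What a pin loses is recovered by adding parallel elements.
The additive tools are Kneser's theorem and the transform of Dyson \cite{dyson1945}.

\section{Proofs}
\label{sec:proof}
We first record the effect of pinning and of adding parallel elements.
Next we prove an addition theorem relative to a primary cyclic subgroup and transfer it to matroids.
We then prove Theorems \ref{thm:pinning}, \ref{thm:container}, and \ref{thm:main}, in this order.

We use standard matroid terminology \cite{oxley2011}, and regard an element that is not a loop as parallel to itself.
An element is \textit{deep} if its connected component has rank at least two.
The \textit{depth} of $M$ is the sum of the ranks of these components.
The first lemma is elementary.
Together with the Cauchy--Davenport theorem, it already gives the prime case proved in \cite{schrijver1990}.

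\begin{lemma}
\label{lem:pin}
Let $b$ be an element that is not a loop.
\begin{itemize}
\item[\textup{(i)}] $\Sigma(M_b)\subseteq\Sigma(M)$, and $\psi(B)\in\Sigma(M_b)$ for every basis $B$ containing an element parallel to $b$.
\item[\textup{(ii)}] $N(M_b)=N(M)$, and $N_K(M_b)\le N_K(M)$ for every finite subgroup $K$.
\item[\textup{(iii)}] If $b$ is deep, then $M_b$ has smaller depth than $M$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $Z$ be a basis of $M/b$ and let $g\in G_M(b)$.
Since $b\notin\cl(Z)$, some element $e$ with label $g$ lies outside $\cl(Z)$.
Then $Z\cup\{e\}$ is a basis of $M$ with label $\psi(Z)+g$.
If a basis $B$ contains an element $b'$ parallel to $b$, then $B\setminus\{b'\}$ is a basis of $M/b$ and $\psi(b')\in G_M(b)$.

(ii) Contracting $b$ lowers the rank of $\psi^{-1}(Q)$ by one if $b\in\cl(\psi^{-1}(Q))$, and leaves it unchanged otherwise.
If $t$ is the number of $K$-cosets $Q$ of the first kind, then $N_K(M/b)=N_K(M)-t+1$.
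We have $t\ge|G_M(b)/K|$, with equality for $K=\{0\}$.
Now apply \eqref{eq:sum}.

(iii) The component of $b$ is replaced by components of smaller total rank and one component of rank one.
\end{proof}

The next lemma follows directly from the definitions.

\begin{lemma}
\label{lem:parallel}
Let $b$ be an element that is not a loop, and let $A\supseteq G_M(b)$ be finite.
Obtain $M'$ from $M$ by adding, for each $g\in A$, an element with label $g$ parallel to $b$.
Then $M'$ has the same depth as $M$, and
\begin{align*}
\Sigma(M')&=\Sigma(M)\cup(\Sigma(M/b)+A),\\
N(M')&=N(M)+|A|-|G_M(b)|,\\
N_K(M'_b)&=N_K((M/b)\oplus A)\quad\text{for every finite subgroup }K.
\end{align*}
\end{lemma}

For a finite subgroup $K$ and a finite set $A$, put
\begin{align*}
\ex_K(A):=|A|-|A/K|=\sum_{Q\in\Gamma/K}\max\{|A\cap Q|-1,0\}.
\end{align*}
This function is monotone and invariant under translation and negation.
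It is supermodular, because $|A|$ is modular and $|A/K|$ is submodular.

\begin{lemma}
\label{lem:dyson}
Let $K$ be a primary cyclic subgroup whose subgroup of prime order is $P$.
If $A,C\subseteq\Gamma$ are finite and nonempty and $A+C+P\ne A+C$, then
$\ex_K(A+C)\ge\ex_K(A)+\ex_K(C)$.
\end{lemma}
\begin{proof}
We use induction on $|C|$.
Choose $a\in A$ and $c\in C$ with $a+c+P\not\subseteq A+C$.

Suppose that $C+t\not\subseteq A$ for some $t\in A-c$.
Put $A':=A\cup(C+t)$ and $C':=C\cap(A-t)$.
Then $a\in A'$ and $c\in C'\subsetneq C$.
Also $A'+C'\subseteq A+C$, since $(x+t)+y=(y+t)+x$ for $x\in C$ and $y\in C'$.
Hence $a+c+P\not\subseteq A'+C'$.
Monotonicity, induction, and supermodularity give
\begin{align*}
\ex_K(A+C)\ge\ex_K(A'+C')\ge\ex_K(A')+\ex_K(C')\ge\ex_K(A)+\ex_K(C).
\end{align*}

Otherwise, $C-c$ lies in the stabilizer of $A$, and $A+C=A+c$.
This stabilizer does not contain $P$, so it meets $K$ trivially.
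Thus the elements of $C$ lie in distinct $K$-cosets.
We obtain $\ex_K(C)=0$ and $\ex_K(A+C)=\ex_K(A)$.
\end{proof}

The next lemma compares the excess at two layers.
The additional term $\nu$ will pay for the cosets that a pin splits in two.

\begin{lemma}
\label{lem:layers}
Let $\Gamma$ be finite and let $K$ be a primary cyclic subgroup.
Let $Y$ be a labeled matroid and $A\subseteq\Gamma$ a nonempty set such that $\Sigma(Y)+A\subseteq D$ and $\Sigma(Y)+A+K\not\subseteq D$.
Let $L$ be the largest subgroup of $K$ with $\Sigma(Y)+A+L\subseteq D$.
Then
\begin{align*}
\eps_L(Y\oplus A)\ge\eps_K(Y\oplus A)+\nu,
\end{align*}
where $\nu$ is the number of $K$-cosets that meet $A+L$ and are not contained in it.
\end{lemma}
\begin{proof}
Reduce all labels modulo $L$, and replace $\Gamma,K,A,D$ by $\Gamma/L,K/L,A/L,D_L/L$.
This preserves both excesses and $\nu$, so we may assume that $L=\{0\}$.
Let $P$ be the subgroup of $K$ of prime order.
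By the maximality of $L$, there are a basis $B$ of $Y$ and $a\in A$ with $\psi(B)+a+P\not\subseteq D$.

Pin the elements of $B$ successively.
By Lemma \ref{lem:pin} and \eqref{eq:sum}, we obtain nonempty sets $A_1,\ldots,A_r$ such that
\begin{align*}
\psi(B)\in A_1+\cdots+A_r\subseteq\Sigma(Y),\qquad \sum_{i=1}^r\ex_K(A_i)\ge N(Y)-N_K(Y).
\end{align*}
Put $X:=\Gamma\setminus D$ and $W:=X-A_1-\cdots-A_r$, where the minus signs denote difference sets.
Then $W\cap A=\emptyset$, but $W$ meets $a+P$.
Hence $W$ is not a union of $P$-cosets, and neither is any of the sets $X-A_1-\cdots-A_i$.
Repeated application of Lemma \ref{lem:dyson} gives
\begin{align}
\label{eq:lower}
\ex_K(W)\ge\ex_K(X)+N(Y)-N_K(Y).
\end{align}

Since $W$ and $A$ are disjoint, each $K$-coset contributes at most $|K|-1$ to $\ex_K(W)+\ex_K(A)+\nu$.
Therefore,
\begin{align}
\label{eq:upper}
\ex_K(W)+\ex_K(A)+\nu\le|\Gamma|-|\Gamma/K|.
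\end{align}
Finally, $\ex_K(X)=|\Gamma|-|\Gamma/K|-|D|+|D_K|/|K|$.
Combining this with \eqref{eq:sum}, \eqref{eq:lower}, and \eqref{eq:upper} yields
\begin{align*}
|D|-\frac{|D_K|}{|K|}\ge N(Y\oplus A)-N_K(Y\oplus A)+\nu,
\end{align*}
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinning}]
We may assume that $\Gamma$ is generated by $D\cup\psi(E)\cup K$.
Finitely generated abelian groups are residually finite, so some homomorphism to a finite abelian group is injective on $(D\cup\psi(E))+K$.
It preserves the hypotheses and both sides of the inequality.
We may therefore assume that $\Gamma$ is finite.

Fix $\Gamma$, $D$, and $P$.
Suppose that $(M,b,K)$ is a counterexample, chosen with $|K|$ minimum and, subject to this, with the depth of $M$ minimum.

We first show that
\begin{align}
\label{eq:periodic}
\Sigma(M_b)+K\subseteq D.
\end{align}
Otherwise, Lemma \ref{lem:layers} with $Y=M/b$ and $A=G_M(b)$ gives a proper subgroup $L$ of $K$ with $\eps_L(M_b)\ge\eps_K(M_b)>\eps_0(M)$.
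For $L=\{0\}$ this contradicts Lemma \ref{lem:pin}(ii), and for $L\ne\{0\}$ it contradicts the minimality of $|K|$.

Apply Lemma \ref{lem:parallel} with $A=G_M(b)+K$.
By \eqref{eq:periodic}, all label sums remain in $D$.
The depth and $\eps_K(M_b)$ are unchanged, $\eps_0(M)$ does not increase, and \eqref{eq:periodic} still holds.
Thus we may assume that $G:=G_M(b)$ is a union of $K$-cosets.
Put $\eps:=\eps_0(M)$.

Choose a basis $B$ with $\psi(B)+P\not\subseteq D$.
By \eqref{eq:periodic} and Lemma \ref{lem:pin}(i), no element of $B$ is parallel to $b$.
Hence the component of $b$ has rank at least two.
Choose $c\in B$ in this component.
We compare the two orders in which $b$ and $c$ can be pinned.
Define
\begin{align*}
Y:=M/\{b,c\},\qquad F:=G_M(c),\qquad F':=G_{M/b}(c),\qquad G':=G_{M/c}(b).
\end{align*}
We have $F\subseteq F'$ and $G\subseteq G'$.
The closure exchange axiom gives
\begin{align*}
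S:=F'\setminus F=G'\setminus G.
\end{align*}
Indeed, both differences consist of the labels $g$ such that $\psi^{-1}(g)$ spans neither $b$ nor $c$, but spans each of them once the other is added.
The two orders produce
\begin{align*}
M^1:=Y\oplus F'\oplus G,\qquad M^2:=Y\oplus F\oplus G'.
\end{align*}
By Lemma \ref{lem:pin}, both have all their label sums in $D$, and
\begin{align*}
\eps_0(M^1)=\eps,\qquad \eps_K(M^1)\ge\eps_K(M_b)>\eps.
\en{align*}
Let $J$ be the smallest subgroup of $K$ with $\eps_J(M^1)>\eps$.
Then $J$ is nontrivial.
Since $G$ is a union of $J$-cosets, no $J$-coset meets both $G$ and $S$.

\begin{claim}
\label{clm:swap}
$\Sigma(M^2)+J\subseteq D$.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:swap}]
Suppose not, and apply Lemma \ref{lem:layers} to the matroid $Y\oplus F$, the set $G'$, and the subgroup $J$.
We ob a proper subgroup $L$ of $J$ such that
\begin{align}
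\label{eq:gap}
\eps_L(M^2)-\eps_J(M^2)\ge\nu,
\end{align}
where $\nu$ is the number of $J$-cosets that meet $G'+L$ and are not contained in it.
For a finite set $A$, write $e(A):=|A/L|-|A/J|$.
We verify, one $J$-coset $Q$ at a time, that
\begin{align}
\label{eq:cosetwise}
e(F')+e(G)\le e(F)+e(G')+\nu.
\end{align}

If $Q$ meets $G$, then $Q\subseteq G$ and $Q\cap S=\emptyset$, so the two sides receive the same contribution.
Otherwise, let $f$ and $s$ be the numbers of $L$-cosets in $Q$ that meet $F$ and $S$, respectively, and put $m:=|J/L|$.
The left side receives at most $\min\{\max\{f+s-1,0\},m-1\}$.
The right side receives $\max\{f-1,0\}+\min\{s,m-1\}$, which is at least as large.
This proves \eqref{eq:cosetwise}.

By \eqref{eq:sum}, \eqref{eq:gap}, and \eqref{eq:cosetwise},
\begin{align*}
\eps_L(M^1)-\eps_J(M^1)\ge\eps_L(M^2)-\eps_J(M^2)-\nu\ge0.
\end{align*}
Hence $\eps_L(M^1)>\eps$, contrary to the choice of $J$.
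\end{proof}

In $M_c=(M/c)\oplus F$, the element $b$ is not a loop.
We have $G_{M_c}(b)=G'$ and $M_c/b=Y\oplus F$.
Apply Lemma \ref{lem:parallel} to $M_c$ and $b$ with $A=G'+J$, and call the result $M^+$.
By Claim \ref{clm:swap}, we have $\Sigma(M^+)\subseteq D$.
Since $c\in B$, we also have $\psi(B)\in\Sigma(M^+)$, and so $\Sigma(M^+)+P\not\subseteq D$.
Since $c$ is deep, $M^+$ has smaller depth than $M$.

Let $t$ be the number of $J$-cosets that meet both $F$ and $S$.
No $J$-coset meets both $G$ and $S$, so
\begin{align*}
N_J(M^+_b)-N_J(M^1)=|F/J|+|G'/J|-|F'/J|-|G/J|=t.
\end{align*}
Each of these $t$ cosets lies in $G'+J$ and contains an element of $F$.
That element belongs to neither $S$ nor $G$, and hence not to $G'$.
Therefore,
\begin{align*}
N(M^+)-N(M)=|G'+J|-|G'|\ge t.
\end{align*}
It follows that
\begin{align*}
\eps_J(M^+_b)=\eps_J(M^1)-t>\eps-t\ge\eps_0(M^+).
\end{align*}
Thus $(M^+,b,J)$ is a counterexample with $|J|\le|K|$ and smaller depth.
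This contradicts the choice of $(M,b,K)$.
\end{proof}

We now combine Theorem \ref{thm:pinning} with induction on the group.
We use Kneser's theorem \cite{kneser1953} in the following form: if $A$ and $C$ are finite nonempty sets and $A+C$ has trivial stabilizer, then $|A+C|\ge|A|+|C|-1$.

\begin{proof}[Proof of Theorem \ref{thm:container}]
In case (a), we may replace $\Gamma$ by the subgroup generated by $D\cup\psi(E)$.
Thus $\Gamma$ is finitely generated in both cases, and its torsion subgroup $T$ is finite.
Every quotient of $\Gamma$ by a nontrivial finite subgroup satisfies (a) and has a smaller torsion subgroup.
Suppose that there is a counterexample.
Choose one with $|T|$ minimum and, subject to this, with the depth of $M$ minimum.

If the depth is zero, then $\Sigma(M)=A_1+\cdots+A_r$, where the $A_i$ are the label sets of the rank-one components.
By hypothesis, this sum has trivial stabilizer, and hence so does each partial sum.
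Kneser's theorem gives $|D|\ge\sum_i|A_i|-r+1=N(M)$, a contradiction.
So the depth is positive, and every basis contains a deep element.

If $\Gamma$ satisfies (b), we modify $M$ further.
As long as it is possible without creating a label sum outside $D$, add to some parallel class an element whose label does not yet occur in that class.
The process terminates because $\Gamma$ is finite and no new parallel class is created.
It preserves the depth and the hypotheses, and it does not decrease $N(M)$.
We therefore still have a minimal counterexample.

For each deep element $b$, choose a maximal subgroup $H_b$ subject to $\Sigma(M_b)+H_b\subseteq D$.
Such subgroups are finite, because $D$ is finite.

\begin{claim}
\label{clm:period}
The group $H_b$ is neither trivial nor primary cyclic.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:period}]
Write $H:=H_b$.
By the maximality of $H$, the matroid $M_b$ with labels reduced modulo $H$ and the set $D_H/H$ satisfy the hypotheses of the theorem.
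This instance has smaller depth if $H$ is trivial, and a smaller torsion subgroup otherwise.
In either case, minimality gives $\eps_H(M_b)\ge0$.

If $H$ is trivial, then $\eps_0(M)=\eps_H(M_b)$.
If $H$ is primary cyclic, then the hypothesis on $D$ lets us apply Theorem \ref{thm:pinning} with $K=H$, which gives $\eps_0(M)\ge\eps_H(M_b)$.
Both cases contradict $|D|<N(M)$.
\end{proof}

Suppose that $\Gamma$ satisfies (a).
By Claim \ref{clm:period}, $T$ is nontrivial, so it has a subgroup $P$ of prime order.
Choose a basis $B$ with $\psi(B)+P\not\subseteq D$, and a deep element $b\in B$.
Since $\psi(B)\in\Sigma(M_b)$, the group $H_b$ does not contain $P$.
On the other hand, $H_b$ has at least two primary cyclic factors, while $T$ has at most two.
Hence the elements of prime order in $H_b$ generate the same subgroup as those in $T$.
That subgroup contains $P$, a contradiction.

Suppose that $\Gamma$ satisfies (b).
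The hypothesis with $H=\Gamma$ gives $D\ne\Gamma$, so each $H_b$ is a proper subgroup.
By Claim \ref{clm:period}, it has prime index.
For $h\in H_b$, adding an element with label $\psi(b)+h$ parallel to $b$ creates only label sums in $\Sigma(M_b)+H_b\subseteq D$.
By our modification of $M$, such an element is already present.

Let $b$ and $c$ be deep elements that are not parallel, and extend $\{b,c\}$ to a basis $B$.
Replacing $b$ and $c$ by parallel elements shows that $\psi(B)+H_b+H_c\subseteq D$.
Thus $H_b+H_c\ne\Gamma$, and so $H_b=H_c$.
If two deep elements are parallel, their component contains a third deep element parallel to neither.
Consequently, all the groups $H_b$ equal a single nontrivial subgroup $H$.
Every basis contains a deep element, so Lemma \ref{lem:pin}(i) gives $\Sigma(M)+H\subseteq D$.
This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
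In case (a), we may assume that $\Gamma$ is generated by the labels.
Let $H$ be the stabilizer of $\Sigma(M)$.
Then $\Gamma/H$ is admissible, and $\Sigma(M)/H$ has trivial stabilizer in $\Gamma/H$.
Apply Theorem \ref{thm:container} to $M$ with labels reduced modulo $H$ and to $D=\Sigma(M)/H$.
We obtain $|\Sigma(M)|/|H|\ge N_H(M)$.
\end{proof}

\begin{remark}
\label{rem:open}
The proof does not give Conjecture \ref{conj:ss} for all groups.
Claim \ref{clm:period} remains valid for a minimal counterexample over an arbitrary finitely generated abelian group.
The conjecture would therefore follow from a version of Theorem \ref{thm:pinning} for every finite subgroup $K$, assuming $\Sigma(M)+P\not\subseteq D$ for all subgroups $P\le K$ of prime order.
Our argument keeps a single basis $B$ that witnesses this assumption.
When $K$ has several subgroups of prime order, such a basis need not exist, as Example \ref{ex:pg} shows.
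The smallest groups that we do not cover are $\Z_2^4$ and $\Z_2^2\times\Z_4$.
\end{remark}

\section{Applications}
\label{sec:app}
We first give a condition on ranks under which every group element is the label of a basis.
In particular, it guarantees a zero-sum basis.

\begin{corollary}
\label{cor:all}
Let $\Gamma$ be a finite admissible group.
Suppose that
\begin{align*}
\sum_{Q\in\Gamma/H}\rho(\psi^{-1}(Q))\ge\rho(E)+|\Gamma/H|-1
\end{align*}
for every subgroup $H$.
Then $\Sigma(M)=\Gamma$.
\end{corollary}
\begin{proof}
Let $H$ be the stabilizer of $\Sigma(M)$.
Theorem \ref{thm:main} gives $|\Sigma(M)|\ge|H|\cdot N_H(M)\ge|\Gamma|$.
\end{proof}

Among cyclic groups, Corollary \ref{cor:all} applies to $\Z_m$ whenever $m$ has at most two distinct prime divisors or is a product of three primes.
This includes every $m<60$, and in particular the moduli $12$, $18$, $24$, $30$, and $36$, which are not covered by \cite{devos2009}.

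Schrijver and Seymour were motivated by the weights of spanning trees.
Since $\Z^d\times\Z_{p^a}\times\Z_{q^b}$ is admissible, we can count these weights with respect to two congruences and any number of integer coordinates at once.

\begin{corollary}
\label{cor:trees}
Let $p$ and $q$ be primes, possibly equal, and let the edges of a connected graph on $n$ vertices have weights in $\Z^d\times\Z_{p^a}\times\Z_{q^b}$.
Let $H$ be the stabilizer of the set of spanning tree weights.
For an $H$-coset $Q$, let $c_Q$ be the number of components of the spanning subgraph formed by the edges with weights in $Q$.
Then the number of distinct spanning tree weights is at least
\begin{align*}
|H|\Bigl(\sum_Q(n-c_Q)-n+2\Bigr).
\end{align*}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to the cycle matroid.
It has rank $n-1$, and the edges with weights in $Q$ have rank $n-c_Q$.
\end{proof}

\begin{thebibliography}{99}

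\bibitem{devos2009}
M.~DeVos, L.~Goddyn, and B.~Mohar.
A generalization of Kneser's addition theorem.
\textit{Advances in Mathematics}, 220:1531--1548, 2009.

\bibitem{dyson1945}
F.~J. Dyson.
A theorem on the densities of sets of integers.
\textit{Journal of the London Mathematical Society}, 20:8--14, 1945.

\bibitem{garamvolgyi2024}
D.~Garamv\"{o}lgyi, R.~Mizutani, T.~Oki, T.~Schwarcz, and Y.~Yamaguchi.
Towards the proximity conjecture on group-labeled matroids.
arXiv:2411.06771, 2024.

\bibitem{horsch2024}
F.~H\"{o}rsch, A.~Imolay, R.~Mizutani, T.~Oki, and T.~Schwarcz.
Problems on group-labeled matroid bases.
arXiv:2402.16259, 2024.

\bibitem{kneser1953}
M.~Kneser.
Absch\"{a}tzung der asymptotischen Dichte von Summenmengen.
\textit{Mathematische Zeitschrift}, 58:459--484, 1953.

\bibitem{liu2026}
S.~Liu, T.~Oki, and C.~Xu.
Proximity theorem and FPT algorithm for minimum group-labeled matroid bases.
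arXiv:2610.32798, 2026.

\bibitem{liu2023}
S.~Liu and C.~Xu.
On the congruency-constrained matroid base.
arXiv:2311.11737, 2023.

\bibitem{mizutani2026}
R.~Mizutani.
Minimizing submodular functions over hierarchical families.
arXiv:2601.14805, 2026.

\bibitem{oxley2011}
J.~Oxley.
\textit{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{schrijver1990}
A.~Schrijver and P.~D. Seymour.
Spanning trees of different weights.
In \textit{Polyhedral Combinatorics}, DIMACS Series in Discrete Mathematics and Theoretical Computer Science, volume~1, pages 281--288, 1990.

\end{thebibliography}

\end{document}
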